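\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage{enumitem}
\usepackage{url}
\setlist[enumerate]{label=(\roman*),itemsep=.3ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fun}[1]{\mathsf{#1}}
\newcommand{\atrs}{\mathcal{R}}
\newcommand{\avars}{\mathcal{X}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\rstep}{\to_{\varepsilon}}
\newcommand{\wred}{\to^{\mathrm{w}}}
\newcommand{\wredi}{\leftarrow^{\mathrm{w}}}
\newcommand{\cred}{\Rightarrow}
\newcommand{\lims}{\rightsquigarrow}
\newcommand{\limse}{\rightsquigarrow^{=}}
\newcommand{\dev}{\multimap}
\newcommand{\match}{\mathrel{\triangleright}}
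\newcommand{\comp}{\mathbin{;}}
\newcommand{\down}[1]{\overline{#1}}
\newcommand{\ctx}[1]{\widehat{#1}}
\newcommand{\rel}[1]{\mathrel{#1}}

\title{Confluence and Parallel Moves\\ for Weakly Convergent Infinitary Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine which finite orthogonal term rewriting systems are confluent under weak (Cauchy)
  convergence. Call a rule \emph{tame} if the most general term to which it can be applied forever
  at the root, when there is one, has finitely many variables. A finite orthogonal system is
  confluent if and only if all its rules are tame and at most one is collapsing. This condition is
  decidable, and it fails for the single rule $\fun{f}(x:y)\to\fun{f}(y)$. In contrast, a Parallel
  Moves Lemma for complete developments holds in every finite orthogonal system without collapsing
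  rules. These results address the finite case of Problems 18 and 47 of the RTA list.

  The main tool is a coinduction principle for weak convergence. For tame systems it shows that
  weakly convergent rewriting of arbitrary ordinal length is the relation
  \[
    \mu R.\,\nu S.\;({\rstep}\cup{\lims}\cup\down{R})^*\comp\down{S}\comp({\lims}\cup\id)\,,
  \]
  where $\down{R}$ applies $R$ to the arguments of a term, and $\lims$ is given by finitely many
  \emph{limit rules}.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the original definition of infinitary rewriting~\cite{DKP}, the only requirement at a limit
ordinal is that the terms converge to the limit term. This is \emph{weak}, or \emph{Cauchy},
convergence, and we write $\wred$ for the resulting relation. Most of the later theory uses
\emph{strong} convergence~\cite{KKSV}, where the depth of the steps must also tend to infinity.
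Endrullis, Hansen, Hendriks, Polonsky and Silva~\cite{EHHPS15,EHHPS18} showed that strongly
convergent rewriting is the fixed point
\begin{equation}\label{eq:strong}
  \mu R.\,\nu S.\;({\rstep}\cup\down{R})^*\comp\down{S}\,.
\end{equation}
Here $\rstep$ is a root step, $\down{R}$ applies $R$ to the arguments, and $\comp$ is composition.
They proposed this description as a basis for proving properties such as confluence, and asked
whether it extends to other notions of infinitary rewriting. We extend it to weak convergence, and
use the extension to settle the confluence problem for finite orthogonal systems.

Under strong convergence, orthogonal systems satisfy the Parallel Moves Lemma, and they are confluent
if there are no collapsing rules, or just one of the form $f(x)\to x$~\cite{KKSV}. In 1991, Kennaway,
Klop, Sleep and de Vries asked whether this confluence theorem holds for weak convergence, and Klop
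asked for a Parallel Moves Lemma. These are Problems 18 and 47 of the RTA list~\cite{RTA}.
Simonsen~\cite{Sim04} answered both negatively in general. His non-confluent system has infinitely
many rules, with left-hand sides of unbounded depth. This leaves the question of what holds for
finite systems. As it turns out, one rule suffices to destroy confluence.

\begin{example}\label{ex:shift}
  Let `$:$' be a binary symbol, and consider the rule
  \[
    \fun{f}(x:y)\to\fun{f}(y)\,.
  \]
  It is orthogonal, linear and non-collapsing, and its right-hand side is a normal form. Write
  $\underline{u}$ for the stream $u:u:u:\cdots$, and let
  \[
    v_m=\fun{f}(\underbrace{\fun{a}:\cdots:\fun{a}}_{m}:\underline{\fun{b}})\,,
    \qquad\qquad s=\fun{f}(v_0:v_1:v_2:\cdots)\,.
  \]
  The terms $v_m$ converge to $\fun{f}(\underline{\fun{a}})$, while each of them rewrites to
  $\fun{f}(\underline{\fun{b}})$. Rewriting $s$ only at the root, or only below the root, we get
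  \[
    \fun{f}\big(\,\underline{\fun{f}(\underline{\fun{a}})}\,\big)\;\wredi\; s\;\wred\;
    \fun{f}\big(\,\underline{\fun{f}(\underline{\fun{b}})}\,\big)\,.
  \]
  Both results rewrite only to themselves. For a counterexample with a finite source, add the rules
  $\fun{h}(\fun{s}(x))\to\fun{h}(x)$ and $\fun{k}(x)\to\fun{h}(x):\fun{k}(\fun{s}(x))$. Then
  $\fun{f}(\fun{k}(\fun{0}))$ rewrites to $\fun{f}(\underline{\fun{h}(\fun{s}^\omega)})$ and to
  $\fun{f}(\underline{\fun{h}(\fun{0})})$, which again rewrite only to themselves.
\end{example}

The most general term to which this rule can be applied forever at the root is
$\fun{f}(x_0:x_1:x_2:\cdots)$. It has infinitely many variables, whose values move towards the root
without being inspected. We call such a rule \emph{wild}, and all other rules \emph{tame}. Our main
result (Theorem~\ref{thm:main}) says that wild rules are the only new obstacle:
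\begin{quote}\itshape
  A finite orthogonal system is confluent under weak convergence if and only if all its rules are
  tame and at most one is collapsing. This is decidable.
\end{quote}

Tame rules do produce limits that strong convergence cannot reach. For example,
$\fun{f}(x)\to\fun{f}(\fun{g}(x))$ gives $\fun{f}(\fun{a})\wred\fun{f}(\fun{g}^\omega)$. We summarize
such a sequence by a \emph{limit rule}, here $\fun{f}(x)\lims\fun{f}(\fun{g}^\omega)$. We prove
(Theorem~\ref{thm:equiv}) that in tame systems $\wred$ equals
\begin{equation}\label{eq:weak}
  {\cred}\;:=\;\mu R.\,\nu S.\;({\rstep}\cup{\lims}\cup\down{R})^*\comp\down{S}\comp{\limse}\,,
\end{equation}
where $\limse$ is an optional limit step. Like~\eqref{eq:strong}, this formula involves neither
ordinals nor a metric. Its new feature is that a limit step may come \emph{after} the coinductive
part.

\begin{example}\label{ex:swap}
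  Iterating $\fun{f}(x,y,z)\to\fun{f}(y,x,\fun{g}(z))$ converges only if the first two arguments are
  equal. So the limit rule is not left-linear:
  $\fun{f}(x,x,z)\lims\fun{f}(x,x,\fun{g}^\omega)$.
  Let $E=\fun{f}(E,E,\fun{g}^\omega)$ and $F=\fun{f}(E,F,\fun{a})$. We obtain $F\cred E$ from a proof
  tree in which the conclusion recurs as a premise:
  \[
    \infer={F\cred E}{
      \infer={F\rel{\down{\cred}}\fun{f}(E,E,\fun{a})}{E\cred E & F\cred E & \fun{a}\cred\fun{a}}
      &
      \fun{f}(E,E,\fun{a})\lims E}
  \]
  Every limit step in this tree is preceded by a deeper one. A rewrite sequence realizes the tree by
  approaching all these limits at the same time.
\end{example}

The second sequence in Example~\ref{ex:shift} is strongly convergent and has length $\omega$. It
cannot be replaced by a finite one. We show (Theorem~\ref{thm:pml}) that in \emph{every} finite
orthogonal system without collapsing rules, a complete development can be pushed across a weakly
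convergent sequence of any length.

\paragraph*{Related Work}
The closest work is Simonsen's~\cite{Sim04}. He also shows that a Parallel Moves Lemma for weak
convergence cannot rest on a notion of residual with the usual properties. Our version avoids
residuals: it closes the diagram by developing all redexes of the final term. The difference between
weak and strong convergence, including the role of terms that rewrite to themselves, is studied
in~\cite{Sim10,EHK}. Confluence is of course inherited when the two notions coincide. We know of no
earlier finite non-collapsing counterexample, and of no earlier characterization. Kahrs~\cite{Kahrs}
studies topological closures of rewriting; such a closure appears in Definition~\ref{def:drift}.

Cerda and Saurin~\cite{CS} generalize~\eqref{eq:strong} to other kinds of syntax, keeping strong
convergence. Combining head reduction with coinduction is a technique of Endrullis and
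Polonsky~\cite{EP} and Czajka~\cite{Czajka}. Section~\ref{sec:pml} uses Takahashi's triangle
argument~\cite{Takahashi}. Example~\ref{ex:swap} is modelled on Klop's counterexample for
non-left-linear rules~\cite{Klop}, and the counterexamples for collapsing rules are those
of~\cite{KKSV}.

\paragraph*{Outline}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:loops} analyzes the iteration of one
rule at the root. The relation $\cred$ is introduced in Section~\ref{sec:def} and compared with
$\wred$ in Section~\ref{sec:equiv}. Confluence is the subject of Section~\ref{sec:cr}, and parallel
moves that of Section~\ref{sec:pml}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries on Term Rewriting}\label{sec:prelims}

We refer to~\cite{Terese} for background. Let $T$ be the set of finite and infinite terms over a
signature $\Sigma$ and an infinite set $\avars$ of variables. The subterm of $t$ at position $p$ is
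$t|_p$, and the length $|p|$ is its \emph{depth}. A \emph{function position} is a position carrying a
symbol of $\Sigma$. We write $s=_d t$ if $s$ and $t$ agree at all positions of depth less than $d$.
A sequence converges to $t$ if, for every $d$, its terms are eventually $=_d t$.

Substitutions are written on the right, so $t\sigma\tau=(t\sigma)\tau$. For a relation $R$ on terms,
$\sigma\rel{R}\tau$ means that $x\sigma\rel{R}x\tau$ for all variables $x$ of the term being
instantiated. We write $\id$ for the identity relation, and $R\comp S$ for `first $R$, then $S$'.

Throughout, $\atrs$ is a \emph{finite orthogonal} term rewriting system (TRS). That is, it has
finitely many rules $\ell\to r$, both sides are finite, $\ell\notin\avars$, the variables of $r$ occur
in $\ell$, and the left-hand sides are linear and do not overlap. A rule is \emph{collapsing} if
$r\in\avars$. We write $\to$ for a step and $\rstep$ for a step at the root. We fix a number $h$
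greater than the depth of every position in a rule.

\begin{definition}
  A \emph{reduction} of ordinal length $\alpha$ consists of terms $(t_\gamma)_{\gamma\le\alpha}$ and
  steps $t_\gamma\to t_{\gamma+1}$ for $\gamma<\alpha$, such that the sequence is \emph{continuous}:
  $(t_\gamma)_{\gamma<\lambda}$ converges to $t_\lambda$ for every limit ordinal $\lambda\le\alpha$.
  We then write $t_0\wred t_\alpha$. We use $\to^{\le\alpha}$ and $\to^{<\alpha}$ to bound the length,
  and $\wred_d$ if all terms of the reduction are related by $=_d$. The system is \emph{confluent
  under weak convergence} if ${\wredi}\comp{\wred}\subseteq{\wred}\comp{\wredi}$ on $T$.
\end{definition}

The following facts are immediate from the definition.
\begin{enumerate}[label=(W\arabic*)]
  \item\label{W1} If a continuous sequence of length $\alpha$ consists of steps and repetitions
    $t_\gamma=t_{\gamma+1}$, then deleting the repetitions gives a reduction of length at most
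    $\alpha$.
  \item\label{W2} If $s_d\wred_d s_{d+1}$ for all $d\in\mathbb{N}$, then $s_0\wred\lim_d s_d$.
  \item\label{W3} Reductions at pairwise disjoint positions, even infinitely many, can be performed
    one after another in order of depth. In particular, $\sigma\wred_d\tau$ and $u\notin\avars$ imply
    $u\sigma\wred_{d+1}u\tau$.
\end{enumerate}

Call a term \emph{inert} if it is an instance of a proper non-variable subterm of a left-hand side.
A \emph{pattern} is a linear term, possibly infinite, all of whose non-variable subterms are inert.
Thus variables and the arguments of left-hand sides are patterns. Being inert, and being a redex of a
given rule, are invariant under $=_h$. The instances of a linear term form a closed set. We use
orthogonality in the following form.
\begin{enumerate}[label=(O\arabic*)]
  \item\label{O1} An inert term is not a redex, and a redex is an instance of only one rule.
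  \item\label{O2} If $Q$ is a pattern and $Q\sigma\wred t$, then all steps are at or below variable
    positions of $Q$, and $t=Q\tau$ with $\sigma\wred\tau$. Hence reducts of inert terms are inert,
    and reductions below the root take a redex to a redex of the same rule.
  \item\label{O3} Finite reductions on $T$ are confluent.
\end{enumerate}
The last fact follows from the classical theorem for finite terms, because two finite reductions
from $t$ are instances of reductions from one finite linear prefix of $t$.

\section{Loops and Limit Steps}\label{sec:loops}

Fix a rule $\rho:\ell\to r$. A term is \emph{perpetual} if it starts an infinite sequence of root
steps by $\rho$, and $\rho$ is \emph{looping} if there is such a term. A \emph{loop} is a term $t$
with $t\rstep t$.

The \emph{origin} map $o$ is the partial map on positions given by $o(q_1q_2)=pq_2$ whenever
$r|_{q_1}=\ell|_p\in\avars$. If $s\rstep t$ by $\rho$ and $q$ is a position of $t$, then either $q$ is
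a function position of $r$, or $o(q)$ is defined and $t|_q=s|_{o(q)}$. Whenever $o(q)$ is defined, we
have $o(qi)=o(q)i$ and $|o(q)|<|q|+h$. Let
\[
  N=\{\,o^n(q)\mid q\text{ is a function position of }\ell,\ n\ge0,\ o^n(q)\text{ is defined}\,\}\,.
\]

\begin{lemma}\label{lem:P}
  Let $\rho$ be looping. The perpetual terms are exactly the instances of a linear term $P$ whose set
  of function positions is $N$. If $\rho$ is non-collapsing, the arguments of $P$ are patterns.
\end{lemma}

\begin{proof}
  A prefix of $o(q)$ is a function position of $\ell$ or the origin of a prefix of $q$. By induction,
  $N$ is closed under prefixes. Let $s_0\rstep s_1\rstep\cdots$ be steps by $\rho$, and let
  $o^n(q)\in N$ be as displayed. Then $s_0|_{o^n(q)}=s_n|_q$ is an instance of $\ell|_q$. So all
  perpetual terms carry the same function symbols on $N$. Let $P$ be the linear term formed by these
  symbols. Every perpetual term is an instance of $P$.

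  The term $P$ is a $\rho$-redex; let $P'$ be its contractum. Every $q\in N$ is a position of $s_1$,
  so it is a function position of $r$ or satisfies $o(q)\in N$. In both cases $P'$ and $s_1$ have the
  same symbol at $q$. Hence $P'$ is an instance of $P$, and all instances of $P$ are perpetual.

  If $\rho$ is non-collapsing, then $o(\varepsilon)$ is undefined. So every non-root position in $N$
  is $o^n(q)$ with $q\ne\varepsilon$. Taking $s_0=P$ above shows that $P$ is inert at that position.
\end{proof}

We therefore have $P\rstep P\kappa$ for a substitution $\kappa$ on the variables of $P$, and the root
steps from $P\sigma$ pass through the terms $P\kappa^n\sigma$. For a position $q$ of $P$,
\begin{equation}\label{eq:origin}
  \text{if $o(q)$ is defined, then it is a position of $P$ and } P|_{o(q)}=(P|_q)\kappa\,.
\end{equation}
Write $q_x$ for the position of a variable $x$ in $P$. If $x\kappa$ is a variable, then
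$o(q_x)=q_{x\kappa}$.

\begin{definition}
  A rule is \emph{wild} if it is looping and $P$ has infinitely many variables. Otherwise it is
  \emph{tame}. A TRS is tame if all its rules are.
\end{definition}

A collapsing rule is always looping, and its $P$ is an infinite tower of copies of $\ell$. It is tame
exactly if it has the form $C[x]\to x$ with no variable other than $x$. In that case $P=C^\omega$.

\begin{definition}
  A variable $x$ of $P$ is \emph{persistent} if all $x\kappa^n$ are variables. It is a
  \emph{register} if $x\kappa^n=x$ for some $n>0$, and it is \emph{drifting} if the $x\kappa^n$ are
  pairwise distinct variables. Persistent variables $x,y$ are in the same \emph{class} if
  $x\kappa^m=y\kappa^n$ for some $m,n$.
\end{definition}

Each class either contains exactly one $\kappa$-cycle of registers, or consists of drifting
variables.

\begin{lemma}\label{lem:drift}
  All but finitely many variables of $P$ are drifting, and there are finitely many classes. In
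  particular, a looping rule is wild if and only if it has a drifting variable.
\end{lemma}

\begin{proof}
  Every variable position of $P$ has the form $o^n(q)i$, where $qi$ is one of the finitely many
  non-root positions of $\ell$. Suppose that one $qi$ yields infinitely many variable positions. Then
  the $o^n(q)$ are all defined and pairwise distinct. None of the $o^n(q)i$ is in $N$, since otherwise
  all later ones would be. So they all carry variables, and by~\eqref{eq:origin} these are
  $x,x\kappa,x\kappa^2,\ldots$ for a drifting $x$.
\end{proof}

Choose a representative of each class, taking a register if possible, and let $V$ be the finite set
of representatives. Let $\pi$ map each persistent variable to its representative and fix all other
variables.

\begin{lemma}\label{lem:L}
  Let $\rho$ be looping.
  \begin{enumerate}
    \item The terms $P\kappa^n\pi$ converge to an instance $L$ of $P$. Its set of variables is $V$,
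      and $L|_{q_x}=x\pi$ for persistent $x$.
    \item The terms $P\kappa^n\sigma$ converge if and only if $x\theta:=\lim_n x\kappa^n\sigma$ exists
      for every $x\in V$. Their limit is then $L\theta$.
    \item The loops of $\rho$ are exactly the instances of $L$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix $d$. Each $P\kappa^{n+1}$ is an instance of $P\kappa^n$, and only function symbols of $\rho$
  occur in these terms. So from some $n_0$ on, no new function position of depth less than $d$
  appears. The variables $y$ of $P\kappa^{n_0}$ at those depths are thus persistent, and
  $y\kappa^n\pi=y\pi$. This gives (i).

  If $\theta$ exists, then $y\kappa^n\sigma$ converges to $y\pi\theta$ for each of these $y$. Hence
  eventually $P\kappa^n\sigma=_d L\theta$. Conversely, $x\kappa^n\sigma$ is the subterm of
  $P\kappa^n\sigma$ at $q_x$. This gives (ii).

  Contraction at the root is continuous, so $L\rstep L$. A loop is perpetual and is the limit of its
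  own constant sequence of root steps. By (ii) it is an instance of $L$.
\end{proof}

\begin{definition}
  For a non-collapsing looping rule, we write $P\sigma\lims t$ if the terms $P\kappa^n\sigma$ converge
  to $t$. We call this a \emph{limit step}, and we put ${\limse}={\lims}\cup\id$.
\end{definition}

A periodic sequence converges only if it is constant. So for a tame rule, $P\sigma$ admits a limit
step exactly if $\sigma$ is constant on every cycle of registers. The limit steps are then the root
steps of a single \emph{limit rule}. Its left-hand side is $P$ with each register $z$ replaced by
$z\pi$, and its right-hand side is $L$. Both sides may be infinite. For example,
$\fun{f}(\fun{g}(x),y)\to\fun{f}(x,\fun{g}(y))$ has the limit rule
$\fun{f}(\fun{g}^\omega,y)\lims\fun{f}(\fun{g}^\omega,\fun{g}^\omega)$.

\begin{proposition}\label{prop:dec}
  It is decidable whether a rule is tame.
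\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:L}, $\ell\to r$ is looping if and only if $\ell\sigma=r\sigma$ for some $\sigma$.
  This is unification over infinite terms, which is decidable~\cite{Courcelle}. The map $o$ is a
  finite prefix rewriting system, so each orbit $O_q=\{o^n(q)\mid n\ge0\}$ is an effectively regular
  set of words~\cite{Buchi}. The variable positions of $P$ form the regular set
  $(\bigcup_{qi}O_q\,i)\setminus N$, where $qi$ ranges over the non-root positions of $\ell$. We test
  this set for finiteness.
\end{proof}

From now on, $P$, $\kappa$, $V$, $\pi$ and $L$ refer to the looping rule under consideration.

\section{A Coinductive Definition of Weakly Convergent Rewriting}\label{sec:def}

Relations on $T$ form a complete lattice, and $\mu$ and $\nu$ denote least and greatest fixed points
of monotone maps on it. We use the lifting $\down{S}$ of~\cite{EHHPS15}, and a variant $\ctx{S}$ for
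arbitrary non-empty contexts:
\begin{align*}
  \down{S}&=\id\cup\{\,(f(s_1,\ldots,s_n),f(t_1,\ldots,t_n))\mid
            f\in\Sigma,\ s_i\rel{S}t_i\text{ for all }i\,\}\,,\\
  \ctx{S}&=\id\cup\{\,(u\sigma,u\tau)\mid u\in T\setminus\avars,\ \sigma\rel{(S\cup\id)}\tau\,\}\,.
\end{align*}

\begin{definition}
  The relation $\cred$ is defined by~\eqref{eq:weak}. For a relation $R$, let
  \[
    \Gamma_0(R)=\nu S.\;R\comp\down{S}
    \qquad\text{and}\qquad
    \Gamma(R)=\nu S.\;R\comp\down{S}\comp{\limse}\,.
  \]
  We call $R$ \emph{saturated} if it is a preorder, contains $\rstep$, and satisfies
  $\Gamma(R)\subseteq R$.
\end{definition}

Note that $\Gamma_0(R)\subseteq\Gamma(R)$, and that $\Gamma_0(R)$ contains $R$ and $\down{R}$ if $R$
is reflexive.

\begin{lemma}\label{lem:gamma}
  Let $R$ be a preorder.
  \begin{enumerate}
    \item If $S\subseteq R\comp\ctx{S}\comp{\limse}$, then $S\cup\ctx{S}\subseteq\Gamma(R)$.
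    \item The relation $S=\Gamma(R)$ contains $R$, $\lims$, $R\comp S$ and $\ctx{S}$.
    \item Let $Q$ be a term, and let a term $u_p$ be given for every position $p$ of $Q$. Suppose that
      $u_p\rel{R}f(u_{p1},\ldots,u_{pn})$ if $Q$ has the $n$-ary symbol $f$ at $p$, and that
      $u_p\rel{R}x\sigma$ if $Q$ has the variable $x$ at $p$. Then
      $u_\varepsilon\rel{\Gamma_0(R)}Q\sigma$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (i), let $S'=S\cup\ctx{S}$. Then $\ctx{S}\subseteq\down{S'}$, so
  $S'\subseteq R\comp\down{S'}\comp{\limse}$. Part (ii) follows from (i) and the equation
  $S=R\comp\down{S}\comp{\limse}$. For (iii), the set $Y$ of all pairs $(u_p,(Q|_p)\sigma)$ satisfies
  $Y\subseteq R\comp\down{Y}$.
\end{proof}

\begin{lemma}\label{lem:least}
  The relation $\cred$ is the least saturated relation, and
  ${\cred}=({\rstep}\cup{\lims}\cup\down{\cred})^*$.
\end{lemma}

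\begin{proof}
  Put $A(R)=({\rstep}\cup{\lims}\cup\down{R})^*$, so that ${\cred}=\mu R.\,\Gamma(A(R))$. Unfolding
  gives ${\cred}=A(\cred)\comp\down{\cred}\comp{\limse}=A(\cred)$. Hence ${\cred}=\Gamma(\cred)$, and
  $\cred$ is saturated. If $R$ is saturated, then $A(R)\subseteq R$ by Lemma~\ref{lem:gamma}(ii). So
  $\Gamma(A(R))\subseteq R$, and ${\cred}\subseteq R$.
\end{proof}

\section{Equivalence with the Standard Definition}\label{sec:equiv}

\subsection{From Proof Trees to Reductions}

The first inclusion is the coinduction principle for weak convergence. It does not need tameness.

\begin{proposition}\label{prop:sound}
  The relation $\wred$ is saturated. In particular, ${\cred}\subseteq{\wred}$.
\end{proposition}

\begin{proof}
  First let $Y_0=\Gamma_0(\wred)$ and $Y_{d+1}=\down{Y_d}$. By induction on $d$ and~\ref{W3}, we have
  $Y_d\subseteq{=_d}$ and $Y_d\subseteq{\wred_d}\comp Y_{d+1}$. So $\Gamma_0(\wred)\subseteq{\wred}$
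  by~\ref{W2}.

  We refine this argument for $S_0=\Gamma(\wred)$. Define $s\rel{S_{d+1}}t$ to hold if
  $s\rel{\down{S_d}}t$, or if there are a non-collapsing looping rule, a number $n$ and substitutions
  $\sigma,\tau$ with
  \begin{equation}\label{eq:stage}
    s=P\kappa^n\sigma,\qquad \sigma\rel{S_d}\tau,\qquad P\tau\lims t,\qquad
    P\kappa^m\tau=_{d+1}t\ \text{ for all }m\ge n\,.
  \end{equation}
  By induction, $S_d\subseteq{=_d}$. By~\ref{W2} it suffices to prove
  $S_d\subseteq{\wred_d}\comp S_{d+1}$, which we do by induction on $d$.

  Let $s\rel{S_0}t$, say $s\wred u\rel{\down{S_0}}v\limse t$. If $v=t$, then $u\rel{S_1}t$. Otherwise
  $v=P\tau\lims t$. Starting from $u_\varepsilon=u$, we choose terms $u_p$ with $u_p\rel{S_0}v|_p$ for
  the positions $p$ of $P$. At a non-root function position, $v|_p$ is inert and so is not the target
  of a limit step. Unfolding $S_0$ therefore gives $u_p\wred f(u_{p1},\ldots,u_{pk})$ with
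  $u_{pi}\rel{S_0}v|_{pi}$ at every function position. Put $x\sigma=u_{q_x}$.
  Lemma~\ref{lem:gamma}(iii) and the first paragraph give $u\wred P\sigma$, and
  $\sigma\rel{S_0}\tau$. After enough root steps we reach a term satisfying~\eqref{eq:stage} for
  $d=0$.

  Now let $s\rel{S_{d+1}}t$. If $s\rel{\down{S_d}}t$, use the induction hypothesis and~\ref{W3}.
  Otherwise~\eqref{eq:stage} holds, and the induction hypothesis gives
  $\sigma\wred_d\sigma'\rel{S_{d+1}}\tau$. So $s\wred_{d+1}P\kappa^n\sigma'$. Continue with root steps.
  The terms reached satisfy $P\kappa^m\sigma'=_{d+1}P\kappa^m\tau=_{d+1}t$, and for large $m$ we have
  $P\kappa^m\sigma'\rel{S_{d+2}}t$.
\end{proof}

\subsection{From Reductions to Proof Trees}

For the converse we analyze how a reduction approaches its limit. We include wild rules, as they are
needed in Section~\ref{sec:pml}. With a wild rule, infinitely many copies of a term $v$ can be
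rewritten in different ways, and a limit step then replaces $v$ by a limit of its reducts. This can
be repeated transfinitely often.

\begin{definition}\label{def:drift}
  A \emph{drift chain} for a relation $R$ consists of a non-collapsing looping rule and substitutions
  $(\theta_\xi)_{\xi\le\eta}$ on $V$ such that:
  \begin{enumerate}
    \item for a register $z\in V$, the term $z\theta_\xi$ does not depend on $\xi$;
    \item for a drifting $x\in V$, the sequence $(x\theta_\xi)_{\xi\le\eta}$ is continuous, and each
      $x\theta_{\xi+1}$ lies in the closure of $\{v\mid x\theta_\xi\rel{R}v\}$.
  \end{enumerate}
  We call $R$ \emph{drift-closed} if $L\theta_0\rel{R}L\theta_\eta$ for every such chain.
\end{definition}

In a tame system, every reflexive relation is drift-closed.

\begin{lemma}\label{lem:limit}
  Let $\alpha$ be a limit ordinal and $S={\to^{\le\alpha}}$. Let $R$ be a drift-closed preorder that
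  contains $\to^{<\alpha}$ and $\Gamma_0(R)$. Suppose $s\rel{S}t$.
  \begin{enumerate}
    \item If $t$ is not a loop, then $s\rel{(R\comp\down{S})}t$.
    \item If $t$ is a loop of a tame collapsing rule, then $s\rel{(R\comp\ctx{S})}t$.
    \item If $t=L\theta$ is a loop of a non-collapsing rule, then $s\rel{R}P\sigma$ for some $\sigma$
      such that $z\sigma\rel{S}z\pi\theta$ for all registers $z$, and
      $\lim_n x\kappa^n\sigma=x\theta$ for all drifting $x\in V$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix a reduction $(t_\gamma)$ of length at most $\alpha$ from $s$ to $t$. Call a limit ordinal
  $\lambda$ \emph{active} if root steps occur cofinally below $\lambda$. In that case $t_\lambda$ is a
  loop. Indeed, eventually $t_\gamma=_h t_\lambda$, so $t_\lambda$ is a redex and the late root steps
  all use its rule. Their sources and their targets both converge to $t_\lambda$.

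  If the reduction is shorter than $\alpha$, or $\alpha$ is not active, then
  $s\rel{(R\comp\down{S})}t$ by~\ref{W1}. This proves (i). For (ii) we may thus assume that $\alpha$
  is active. A late root step has $t_\gamma=C[t_{\gamma+1}]$, and so
  $s\rel{R}t_\gamma\rel{\ctx{S}}C[t]=t$. For (iii) we distinguish three cases.

  \smallskip\noindent
  \emph{Case 1: $s\rel{(R\comp\down{S})}t$.}
  Put $u_\varepsilon=s$. At non-root function positions of $P$ the term $t$ is inert, so (i) applies
  there. We obtain terms $u_p\rel{S}t|_p$ with $u_p\rel{R}f(u_{p1},\ldots,u_{pn})$ at all function
  positions of $P$. For a drifting variable $y$ at position $p$, follow the reduction from $u_p$ for
  fewer than $\alpha$ steps to a term $y\sigma$ with $y\sigma=_{|p|}t|_p=y\pi\theta$. For every other
  variable put $y\sigma=u_{q_y}$. Lemma~\ref{lem:gamma}(iii) gives $s\rel{R}P\sigma$, and $\sigma$ is
  as required.

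  \smallskip\noindent
  \emph{Preparation for the other cases.}
  Now $\alpha$ is active. By Lemma~\ref{lem:drift} there is $D\ge h$ such that every non-drifting
  variable of $P$ has depth at most $D-h$. Every position of $P$ is an iterated origin of a position
  of $\ell$. So for each position $q$ of $P$ with $|q|=D+1$ we can fix a \emph{route}
  \[
    q=q_0,q_1,\ldots,q_k\qquad\text{with}\qquad o(q_{j+1})=q_j\quad\text{and}\quad D-h<|q_k|\le D\,,
  \]
  consisting of positions of $P$. By~\eqref{eq:origin}, $P|_q=(P|_{q_k})\kappa^k$. Let $e\ge D+1$
  bound the depths in these finitely many routes. Let $\beta<\alpha$ be so large that
  $t_\gamma=_{e+h}t$ for all $\gamma\ge\beta$; any larger $\beta$ will also do.

  From $\beta$ on, $t_\gamma$ is inert at every non-root function position of $P$ of depth at most
  $e$, so no step takes place there. We can therefore follow the subterms at the non-root positions of
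  $P$ of depth at most $e$. Between root steps, such a subterm changes only by steps inside it. A root
  step moves the subterm at $o(q)$ to $q$.

  We claim that
  \begin{equation}\label{eq:register}
    t_\beta|_{q_z}\rel{S}z\pi\theta\qquad\text{for every register }z\,.
  \end{equation}
  Follow this subterm as the root steps move it around the cycle of $z$. Below a limit ordinal that is
  not active, its position is eventually constant. At an active $\lambda>\beta$, the term $t_\lambda$
  is an instance of $L$, so it has the same subterm at all the finitely many positions of the cycle.
  The followed subterm converges to this common value, and we continue from any of these positions.
  The resulting sequence is continuous, and~\eqref{eq:register} follows by~\ref{W1}.

  \smallskip\noindent
  \emph{Case 2: the active ordinals below $\alpha$ are bounded below $\alpha$.}
  Take $\beta$ above all of them. Let $\gamma_0=\beta$, and let $\gamma_m$ be the index just after the
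  $m$-th root step from $\beta$ on. The supremum of the $\gamma_m$ is active, so it is $\alpha$.

  We assign to every position $p$ of $P$ a pair $(q,m)$ such that $P|_p=(P|_q)\kappa^m$ and
  $|q|\le D+1$, where $|q|>D-h$ unless $(q,m)=(p,0)$. We put $u_p=t_{\gamma_m}|_q$. The root receives
  $(\varepsilon,0)$. Suppose that $p$ carries the symbol $f$ and has the pair $(q,m)$. If $|q|\le D$,
  let $(q',m')=(q,m)$. Otherwise let $(q',m')=(q_k,m+k)$, using the route of $q$. Following the subterm
  along the route gives $u_p\rel{R}t_{\gamma_{m'}}|_{q'}$. We have $P|_p=(P|_{q'})\kappa^{m'}$, and if
  $m'>0$ then all variables of $P|_{q'}$ are drifting. So $P$, and hence $t_{\gamma_{m'}}$, has the
  symbol $f$ at $q'$. Assign $(q'i,m')$ to each child $pi$. Then
  $u_p\rel{R}f(u_{p1},\ldots,u_{pn})$.

  Put $y\sigma=u_{q_y}$. Lemma~\ref{lem:gamma}(iii) gives $s\rel{R}t_\beta\rel{R}P\sigma$. A register
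  $z$ has the pair $(q_z,0)$, so~\eqref{eq:register} applies to it. Let $x\in V$ be drifting. The pair
  at the position of $x\kappa^n$ has the form $(q_y,m)$ with $x\kappa^n=y\kappa^m$, so $y\pi=x$. There
  are finitely many possible $y$, and the $x\kappa^n$ are distinct. Thus $m$ tends to infinity with
  $n$, and $x\kappa^n\sigma=t_{\gamma_m}|_{q_y}$ converges to $x\theta$.

  \smallskip\noindent
  \emph{Case 3: the active ordinals below $\alpha$ are cofinal in $\alpha$.}
  Take $\beta$ active. The active ordinals in $[\beta,\alpha]$ are closed under suprema. List them in
  increasing order as $(\lambda_\xi)_{\xi\le\eta}$, and write $t_{\lambda_\xi}=L\theta_\xi$. From
  $\beta$ on all terms are instances of $P$, so we can follow subterms at every position of $P$.

  Let $x\in V$ be drifting and $\xi<\eta$. In $t_{\lambda_\xi}$, the position of $x\kappa^m$ carries
  $x\theta_\xi$. After $m$ root steps this subterm has become a term $v_m$ at position $q_x$, with
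  $x\theta_\xi\rel{R}v_m$. The $v_m$ converge to $x\theta_{\xi+1}$. Let $\theta'_\xi$ agree with
  $\theta_\xi$ on drifting variables and with $\theta_0$ on registers. This is a drift chain for $R$,
  so $s\rel{R}t_\beta\rel{R}L\theta'_\eta$. Write $L\theta'_\eta=P\sigma$. For a register $z$ we have
  $z\sigma=t_\beta|_{q_z}$, so~\eqref{eq:register} applies. For a drifting $x\in V$ we have
  $x\kappa^n\sigma=x\theta$ for all $n$.
\end{proof}

\begin{theorem}\label{thm:equiv}
  If $\atrs$ is tame, then ${\wred}={\cred}$.
\end{theorem}

\begin{proof}
  In view of Proposition~\ref{prop:sound}, we prove ${\to^{\le\alpha}}\subseteq{\cred}$ by induction on
  $\alpha$. Since $\cred$ is a preorder containing $\to$, only limit ordinals need attention. Apply
  Lemma~\ref{lem:limit} with $R={\cred}$ and $S={\to^{\le\alpha}}$. In part (iii), obtain $\sigma'$
  from $\sigma$ by giving each register $z$ the value $z\pi\theta$. Then
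  $P\sigma\rel{\ctx{S}}P\sigma'\lims L\theta$ by Lemma~\ref{lem:L}(ii). The three parts together give
  $S\subseteq{\cred}\comp\ctx{S}\comp{\limse}$. So $S\subseteq{\cred}$ by Lemmas~\ref{lem:gamma}(i)
  and~\ref{lem:least}.
\end{proof}

Lengths beyond $\omega$ are needed even for tame systems. With the rules
$\fun{f}(x)\to\fun{f}(\fun{g}(x))$ and $\fun{g}(x)\to\fun{h}(x)$ we have
$\fun{f}(\fun{a})\wred\fun{f}(\fun{h}(\fun{g}^\omega))$. A reduction of length at most $\omega$ from
$\fun{f}(\fun{a})$ ends in a finite term or in the loop $\fun{f}(\fun{g}^\omega)$.

\section{Confluence}\label{sec:cr}

\subsection{Head Steps}

A head step evaluates the arguments just far enough to match a left-hand side, and then contracts the
root.

\begin{definition}
  We define \emph{head steps} $s\succ s'$, and judgements $s\match(Q,\sigma)$ for finite patterns $Q$,
  inductively by the following rules:
  \begin{gather*}
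    \infer[\mathsf{var}]{x\sigma\match(x,\sigma)}{}
    \qquad\qquad
    \infer[\mathsf{arg}]{f(s_1,\ldots,s_n)\match(f(Q_1,\ldots,Q_n),\sigma)}
      {s_1\match(Q_1,\sigma) & \cdots & s_n\match(Q_n,\sigma)}
    \\[1.5ex]
    \infer[\mathsf{step}]{s\match(Q,\sigma)}{s\succ s' & s'\match(Q,\sigma)}
    \qquad\qquad
    \infer[\mathsf{head}]{f(s_1,\ldots,s_n)\succ r\sigma}
      {s_1\match(Q_1,\sigma) & \cdots & s_n\match(Q_n,\sigma)}
  \end{gather*}
  In $\mathsf{step}$ we require $Q\notin\avars$. In $\mathsf{head}$ we require that
  $f(Q_1,\ldots,Q_n)\to r$ is a rule of $\atrs$.
\end{definition}

Clearly $Q\sigma\match(Q,\sigma)$, and $s\match(Q,\sigma)$ implies $s\to^*Q\sigma$. Hence
${\rstep}\subseteq{\succ}\subseteq{\to^*}$.

\begin{lemma}\label{lem:det}
  A term has at most one head step, with a unique rule and unique values for its variables. If
  $s\match(Q,\sigma)$, then $\sigma$ is determined on the variables of $Q$. The rule $\mathsf{arg}$
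  does not apply to a term that has a head step.
\end{lemma}

\begin{proof}
  An application of $\mathsf{arg}$ to $s$ gives a finite reduction below the root to an inert term,
  and an application of $\mathsf{head}$ gives one to a redex. By~\ref{O3}, two such reductions can be
  joined below the root. By~\ref{O1} and~\ref{O2}, the two rules therefore exclude each other, and two
  applications of $\mathsf{head}$ use the same rewrite rule. Uniqueness follows by induction on
  derivations.
\end{proof}

In particular, inert terms have no head step. A term with an infinite head reduction matches no
non-variable pattern; this applies to the source and the target of every limit step. Let
$c(s)\in\mathbb{N}\cup\{\infty\}$ be the number of head steps by collapsing rules in the maximal head
reduction of $s$. Both sides of a limit step have $c=0$.

\begin{lemma}\label{lem:forward}
  If $s\cred t$ and $s\match(Q,\sigma)$, then $t\match(Q,\tau)$ for some $\tau$ with
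  $\sigma\cred\tau$. Consequently, if $s\rel{\down{\cred}}t$ and $s\succ r\sigma$, then
  $t\succ r\tau$ by the same rule, with $\sigma\cred\tau$.
\end{lemma}

\begin{proof}
  We show by induction on $n$ that if the derivation for $s$ has at most $n$ nodes, then there is one
  for $t$ with at most $n$ nodes. We may assume $Q\notin\avars$. By Lemma~\ref{lem:least} it suffices
  to treat a single link $\rstep$, $\lims$ or $\down{\cred}$.

  If $s\rstep t$, then by Lemma~\ref{lem:det} the derivation ends in $\mathsf{step}$ with the premise
  $t\match(Q,\sigma)$. The case $s\lims t$ cannot occur. Let $s\rel{\down{\cred}}t$. If the last rule
  is $\mathsf{arg}$, apply the induction hypothesis to the arguments. If it is $\mathsf{step}$ with
  $s\succ r\sigma_0$, apply the induction hypothesis to the premises of that head step. This gives
  $t\succ r\tau_0$ with $\sigma_0\cred\tau_0$. Then $r\sigma_0\cred r\tau_0$, and the induction
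  hypothesis applies to the second premise. In both cases linearity lets us combine the substitutions
  obtained for different arguments.
\end{proof}

The converse direction uses that $\cred$ is a \emph{least} fixed point.

\begin{lemma}\label{lem:backward}
  Let $s\cred t$.
  \begin{enumerate}
    \item If $t\match(Q,\tau)$, then $s\match(Q,\sigma)$ for some $\sigma$ with $\sigma\cred\tau$.
    \item If $c(s)=\infty$, then $c(t)=\infty$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Call $Y\subseteq{\cred}$ \emph{good} if all its pairs satisfy (ii), and satisfy (i) with
  $\sigma\rel{Y}\tau$. Unions and compositions of good relations are good, and so is
  $\id\cup{\rstep}$. Hence the largest good relation $R$ is a preorder containing $\rstep$. We show
  that $S=\Gamma(R)$ is good. Then $R$ is saturated, and Lemma~\ref{lem:least} gives $R={\cred}$. Note
  that $S\subseteq\Gamma(\cred)={\cred}$. Let $s\rel{R}u\rel{\down{S}}v\limse t$.

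  We prove (i) by induction on the derivation of $t\match(Q,\tau)$. We may assume $Q\notin\avars$, and
  then $v=t$. Since $R$ is good and $R\comp S\subseteq S$, it suffices to treat $u$ in place of $s$.
  For $\mathsf{arg}$, use the induction hypothesis on the arguments. For $\mathsf{step}$ with
  $t\succ r\tau_0$, the induction hypothesis gives $u\succ r\sigma_0$ with $\sigma_0\rel{S}\tau_0$.
  Then $r\sigma_0\rel{S}r\tau_0$, and the induction hypothesis applies to the second premise.

  For (ii), we have $c(u)=\infty$. Let $u\succ r\sigma$. By Lemma~\ref{lem:forward}, $v\succ r\tau$ by
  the same rule. By (i) for $S$ and Lemma~\ref{lem:det}, $\sigma\rel{S}\tau$. If the rule is
  non-collapsing, then $r\sigma\rel{\down{S}}r\tau$ and we can continue. So the head reductions of $u$
  and $v$ use the same rules up to and including the first collapsing step. It leads to terms
  $u'\rel{S}v'$ with $c(u')=\infty$. In particular $c(v)>0$, so $v=t$. Repeating the argument for
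  $u'$ and $v'$ shows that $c(t)=\infty$.
\end{proof}

\subsection{The Condition Is Sufficient}

Let $\approx$ be the equivalence relation generated by $\cred$, and let $\equiv$ be its lifting
$\down{\approx}$. Then $\equiv$ is an equivalence relation contained in $\approx$.

\begin{lemma}\label{lem:conv}
  Let $Q$ be a finite or infinite pattern.
  \begin{enumerate}
    \item If $s\equiv t$ and $s\succ r\sigma$, then $t\succ r\tau$ by the same rule, with
      $\sigma\approx\tau$.
    \item If $s\approx Q\tau$, then $s\cred Q\sigma$ for some $\sigma\approx\tau$.
    \item If $Q\sigma\approx Q\tau$, then $\sigma\approx\tau$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, $\approx$-related terms match the same finite
  patterns, with $\approx$-related substitutions. This gives (i).

  Let $s\approx t$ with $t$ inert, say $t=f(Q_1,\ldots,Q_n)\tau'$ for a finite pattern
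  $f(Q_1,\ldots,Q_n)$. Then $s$ matches this pattern with some $\sigma'\approx\tau'$. So
  $s\succ^*f(s_1,\ldots,s_n)$ with $s_i\to^*Q_i\sigma'\approx Q_i\tau'$. That is,
  $s\succ^*s'\equiv t$ for some $s'$. Apply this at all function positions of $Q$, from the root
  downwards. Lemma~\ref{lem:gamma}(iii) then gives (ii). If $s$ is itself inert, then $s'=s$. This
  gives (iii), by induction on the depth of the variable.
\end{proof}

A \emph{cluster} is a finite non-empty set of pairwise $\approx$-related terms.

\begin{lemma}\label{lem:cluster}
  Every cluster $X$ satisfies one of the following.
  \begin{enumerate}[label=(\alph*)]
    \item We have $c(s)=\infty$ for all $s\in X$.
    \item There are terms $s'$ with $s\cred s'$, for $s\in X$, that are pairwise related by $\equiv$.
    \item There are a non-collapsing looping rule and substitutions $\theta$ and $\sigma_s$ such that
      $s\cred P\sigma_s$ and $z\sigma_s\approx z\pi\theta$, for all $s\in X$ and all registers $z$.
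  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $s\asymp t$ if $s\succ^*s'$ and $t\succ^*t'$ for some $s'\equiv t'$ with $c(s')=0$. By
  Lemma~\ref{lem:conv}(i), the head reductions of such $s'$ and $t'$ use the same rules and stay
  related by $\equiv$. As head steps are unique, $\asymp$ is an equivalence relation on the terms with
  finite $c$, and every finite subset of a $\asymp$-class satisfies (b). Let $\simeq$ be the
  equivalence relation on these terms generated by $\asymp$ and $\lims$.

  We claim that $s\cred t$ and $c(s)\le n<\infty$ imply $c(t)\le n$ and $s\simeq t$. We use induction
  on $n$, and again it suffices to treat a single link. Root steps and limit steps are clear. Let
  $s\rel{\down{\cred}}t$. If $c(s)=0$, then $c(t)=0$ and $s\asymp t$. Otherwise, use
  Lemma~\ref{lem:forward} to follow both head reductions through the first collapsing step. We reach
  $s'\cred t'$ with $c(s')\le n-1$, and the induction hypothesis applies.

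  By this claim and Lemma~\ref{lem:backward}(ii), finiteness of $c$ is invariant under $\approx$. So
  if (a) fails, then $X$ lies in one $\simeq$-class $K$. If $K$ contains no limit step, it is a
  $\asymp$-class and (b) holds.

  Otherwise, let $L\theta\in K$ be the target of a limit step. Call $u$ \emph{aligned} if
  $u\asymp P\tau$ for some $\tau$ with $z\tau\approx z\pi\theta$ for all registers $z$. The term
  $L\theta$ is aligned, and alignment is invariant under $\asymp$. Consider a limit step
  $P'\sigma_1\lims P'\sigma_2$, possibly of another rule, with one side $P'\sigma_j$ aligned by means
  of $\tau$. Then $P'\kappa'^{\,m}\sigma_j\equiv P\kappa^n\tau$ for some $m,n$. By
  Lemma~\ref{lem:conv}(i) the two rules coincide. Lemma~\ref{lem:conv}(iii), applied to the arguments
  of $P$, gives
  \[
    z\kappa^m\sigma_j\approx z\kappa^n\tau\approx z\pi\theta\qquad\text{for all registers }z\,.
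  \]
  On each cycle of registers, $\sigma_1$ and $\sigma_2$ take one common value. So both sides of the
  limit step are aligned. It follows that all of $K$ is aligned. For $s\in X$ we thus have
  $s\succ^*s'\equiv P\kappa^n\tau$ with $\tau$ as above. Lemma~\ref{lem:conv}(ii), applied to the
  arguments, gives (c).
\end{proof}

\begin{proposition}\label{prop:cr}
  If $\atrs$ is tame and has at most one collapsing rule, then the terms of every cluster have a
  common $\cred$-reduct.
\end{proposition}

\begin{proof}
  For each cluster $X$, take the first case of Lemma~\ref{lem:cluster} that applies, and fix
  witnesses. We define a term $J(X)$ by corecursion.
  \begin{enumerate}[label=(\alph*)]
    \item Let $C[x]\to x$ be the collapsing rule, and put $J(X)=C^\omega$.
    \item If the $s'$ are all the same variable, let $J(X)$ be that variable. Otherwise they have a
      common root symbol $f$. Put $J(X)=f(J(X_1),\ldots,J(X_n))$, where $X_i=\{s'|_i\mid s\in X\}$.
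    \item By tameness, $V$ consists of registers. For $z\in V$ let
      \[
        X_z=\{\,y\sigma_s\mid s\in X,\ y\text{ a register with }y\pi=z\,\}\,.
      \]
      Put $J(X)=L\theta'$, where $z\theta'=J(X_z)$.
  \end{enumerate}
  The sets $X_i$ and $X_z$ are clusters, and every corecursive call occurs below a function symbol. So
  $J$ is well-defined.

  Let $S$ consist of all pairs $(s,J(X))$ with $X$ a cluster and $s\in X$. We check that
  $S\subseteq{\cred}\comp\ctx{S}\comp{\limse}$. In case (a), $s\to^*C[s'']$ for some $s''$ with
  $c(s'')=\infty$, and $C[s'']\rel{\ctx{S}}C^\omega$ because $J(\{s''\})=C^\omega$. In case (b),
  $s\cred s'\rel{\down{S}}J(X)$. In case (c), obtain $\sigma'$ from $\sigma_s$ by giving each register
  $y$ the value $y\pi\theta'$. Then $s\cred P\sigma_s\rel{\ctx{S}}P\sigma'\lims L\theta'$.
  Lemma~\ref{lem:gamma}(i) now gives $S\subseteq{\cred}$.
\end{proof}

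\subsection{The Condition Is Necessary}

\begin{proposition}\label{prop:necessary}
  If $\atrs$ has a wild rule or two collapsing rules, then it is not confluent under weak convergence.
\end{proposition}

\begin{proof}
  Let $a$ and $b$ be distinct variables. Suppose first that there are two collapsing rules. Form
  contexts $C_1,C_2$ from their left-hand sides by putting the hole at the collapsing variable and $a$
  at all other variables. If instead there is a wild collapsing rule, form $C_1$ and $C_2$ from this
  one rule, using $a$ and $b$ respectively. In both cases the term $s=C_1[C_2[s]]$ rewrites to the
  distinct terms $C_1^\omega$ and $C_2^\omega$. By~\ref{O1}, each of them rewrites only to itself.

  Now consider a wild non-collapsing rule, with drifting variables $y_0,y_1,\ldots$\,. For a set $A$
  of terms, let
  \[
    \Phi(A)=\{\,P\sigma\mid y_i\sigma\in A\text{ for all }i\,\}\,.
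  \]
  If $A$ is closed under steps and limits, then so is $\Phi(A)$. Indeed, a step in $P\sigma$ is either
  inside $\sigma$ or at the root, and $\kappa$ maps drifting variables to drifting variables. So
  $\Phi(\Phi(\{a\}))$ and $\Phi(\Phi(\{b\}))$ are disjoint sets, both closed under $\wred$.

  Let $P\langle u_0,u_1,\ldots\rangle$ be the instance of $P$ with $u_i$ for $y_i$, and with $a$ for
  all other variables. If the $u_i$ converge to $u$, then by Lemma~\ref{lem:L} this term has a limit
  step into $\Phi(\{u\})$. Put
  \[
    v_m=P\langle\underbrace{a,\ldots,a}_{m},b,b,\ldots\rangle
    \qquad\text{and}\qquad s=P\langle v_0,v_1,\ldots\rangle\,.
  \]
  The $v_m$ converge to a term in $\Phi(\{a\})$, so $s$ rewrites into $\Phi(\Phi(\{a\}))$. Each $v_m$
  rewrites into $\Phi(\{b\})$, so by~\ref{W3} the term $s$ also rewrites into $\Phi(\Phi(\{b\}))$.
\end{proof}

\begin{theorem}\label{thm:main}
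  A finite orthogonal TRS is confluent under weak convergence if and only if it is tame and has at
  most one collapsing rule. This property is decidable.
\end{theorem}

\begin{proof}
  Combine Theorem~\ref{thm:equiv} with Propositions~\ref{prop:cr}, \ref{prop:necessary}
  and~\ref{prop:dec}.
\end{proof}

\begin{corollary}
  A finite orthogonal TRS without collapsing rules is confluent under weak convergence if each rule
  $\ell\to r$ satisfies one of the following:
  \begin{enumerate}
    \item all symbols below the root of $\ell$ have arity at most $1$;
    \item no variable occurs in $r$ at a smaller depth than in $\ell$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Consider a looping rule. In case (i), all symbols below the root of $P$ have arity at most $1$, so
  each argument of $P$ has at most one variable. In case (ii), $|o(q)|\le|q|$, so $N$ is finite.
\end{proof}

\section{Parallel Moves}\label{sec:pml}

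In this section $\atrs$ has no collapsing rules, but it may be wild.

\begin{definition}
  The \emph{complete development} relation is
  \[
    {\dev}\;=\;\nu Y.\;\down{Y}\cup\{\,(\ell\sigma,r\tau)\mid\ell\to r\in\atrs,\ \sigma\rel{Y}\tau\,\}\,.
  \]
  It contracts an arbitrary, possibly infinite, set of redexes. The development $t^\bullet$ of all
  redexes of $t$ is defined corecursively by $x^\bullet=x$, by $(\ell\sigma)^\bullet=r\sigma^\bullet$
  for $\ell\to r\in\atrs$, and by $f(t_1,\ldots,t_n)^\bullet=f(t_1^\bullet,\ldots,t_n^\bullet)$ for
  terms that are not redexes. Here $x\sigma^\bullet=(x\sigma)^\bullet$.
\end{definition}

The relation $\dev$ is reflexive, contains $\to$, and is closed under finite and infinite contexts.
For a pattern $Q$ we have $(Q\sigma)^\bullet=Q\sigma^\bullet$. Hence
$(P\sigma)^\bullet=P\kappa\sigma^\bullet$ for every looping rule.

\begin{lemma}\label{lem:triangle}
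  The map $t\mapsto t^\bullet$ is continuous, and ${\dev}\subseteq{\wred}$. If $s\dev u$, then
  $u\dev s^\bullet$.
\end{lemma}

\begin{proof}
  By induction on $d$, $s=_{hd}t$ implies $s^\bullet=_d t^\bullet$. The inclusion follows from
  ${\dev}\subseteq{\wred}\comp\ctx{\dev}$, by Lemma~\ref{lem:gamma}(i) and
  Proposition~\ref{prop:sound}.

  Let $Y=\{(u,s^\bullet)\mid s\dev u\}$. If $s$ is not a redex, then $u\rel{\down{Y}}s^\bullet$. If
  $s=\ell\sigma$, then by~\ref{O1} the term $u$ is $\ell\tau$ or $r\tau$ for some $\tau$ with
  $\sigma\dev\tau$. We have $\tau\rel{Y}\sigma^\bullet$ and $s^\bullet=r\sigma^\bullet$. So
  $Y\cup\ctx{Y}$ is a post-fixed point of the map defining $\dev$.
\end{proof}

We shall prove that $s\wred t$ implies $s^\bullet\wred t^\bullet$. Projecting step by step does not
work. With the rules $\fun{f}(x)\to\fun{f}(\fun{g}(x))$ and $\fun{g}(x)\to\fun{h}(x)$, it turns the
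constant sequence at $\fun{f}(\fun{g}^\omega)$ into one that keeps creating and contracting a
$\fun{g}$ near the root. Instead we apply Lemma~\ref{lem:limit} to the preorder
\[
  M=\{\,(s,t)\mid s\wred t\text{ and }s^\bullet\wred t^\bullet\,\}\,.
\]

\begin{lemma}\label{lem:M}
  The relation $M$ contains $\to$ and $\Gamma_0(M)$.
\end{lemma}

\begin{proof}
  If $s\to t$, then Lemma~\ref{lem:triangle} gives $t\dev s^\bullet$, and then
  $s^\bullet\dev t^\bullet$.

  Next we show $\down{M}\subseteq M$. Let $s=f(s_1,\ldots,s_n)$ and $t=f(t_1,\ldots,t_n)$ with
  $s_i\rel{M}t_i$. If $s$ is not a redex, then
  $s^\bullet\wred f(t_1^\bullet,\ldots,t_n^\bullet)\dev t^\bullet$. If $s=\ell\sigma$, then
  $t=\ell\tau$. Applying~\ref{O2} to $s_i^\bullet\wred t_i^\bullet$ gives
  $\sigma^\bullet\wred\tau^\bullet$, and so $r\sigma^\bullet\wred r\tau^\bullet$.

  Let $Y=\Gamma_0(M)$, which is contained in $\wred$, and let
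  $Y'=\{(s^\bullet,t^\bullet)\mid s\rel{Y}t\}$. Suppose $s\rel{M}u\rel{\down{Y}}t$. If $t$ is not a
  redex, then neither is $u$, and $s^\bullet\wred u^\bullet\rel{\down{Y'}}t^\bullet$. If $t=\ell\tau$,
  unfold $Y$ at the finitely many function positions of $\ell$. As $\down{M}\subseteq M$, we get
  $s\rel{M}\ell\sigma$ with $\sigma\rel{Y}\tau$. So
  $s^\bullet\wred r\sigma^\bullet\rel{\ctx{Y'}}t^\bullet$. Now $Y'\subseteq{\wred}$ by
  Lemma~\ref{lem:gamma}(i) and Proposition~\ref{prop:sound}.
\end{proof}

\begin{lemma}\label{lem:Mdrift}
  The relations $\wred$ and $M$ are drift-closed.
\end{lemma}

\begin{proof}
  Let $(\theta_\xi)_{\xi\le\eta}$ be a drift chain for $\wred$. Consider $\xi<\eta$ with
  $\theta_\xi\ne\theta_{\xi+1}$, and let $d$ be maximal with $\theta_\xi=_d\theta_{\xi+1}$. Write
  $L\theta_\xi=P\tau$. For each drifting variable $y$ of depth $k\ge d$, choose a reduct $y\sigma$ of
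  $y\tau=y\pi\theta_\xi$ with $y\sigma=_k y\pi\theta_{\xi+1}$. For all other variables put
  $y\sigma=y\tau$. Then $P\tau\wred_d P\sigma\lims L\theta_{\xi+1}$. Moreover $\sigma=_d\tau$, so
  $P\kappa^n\sigma=_d P\kappa^n\tau=P\tau$ for all $n$. Hence $L\theta_\xi\wred_d L\theta_{\xi+1}$.

  Since $V$ is finite and the chain is continuous, $d$ tends to infinity as $\xi$ approaches a limit
  ordinal. The concatenation of these reductions is therefore continuous, and
  $L\theta_0\wred L\theta_\eta$.

  If $(\theta_\xi)$ is a drift chain for $M$, then both $(\theta_\xi)$ and $(\theta_\xi^\bullet)$ are
  drift chains for $\wred$, by continuity of $t\mapsto t^\bullet$. With $L\theta_0=P\tau$ we obtain
  \[
    (L\theta_0)^\bullet=P\kappa\tau^\bullet\lims L\theta_0^\bullet\wred L\theta_\eta^\bullet
    \dev(L\theta_\eta)^\bullet\,.
  \]
  The last step is Lemma~\ref{lem:triangle} applied to $L\theta_\eta\dev L\theta_\eta^\bullet$.
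\end{proof}

\begin{theorem}\label{thm:pml}
  Let $\atrs$ be a finite orthogonal TRS without collapsing rules. If $s\wred t$ and $s\dev u$, then
  $u\wred t^\bullet$ and $t\dev t^\bullet$. Consequently, a finite reduction and a weakly convergent
  reduction from the same term can always be joined.
\end{theorem}

\begin{proof}
  We have $u\dev s^\bullet$ and $t\dev t^\bullet$, so it suffices to prove ${\wred}\subseteq M$. The
  last assertion then follows by induction on the length of the finite reduction.

  We prove ${\to^{\le\alpha}}\subseteq M$ by induction on $\alpha$. By Lemma~\ref{lem:M}, only limit
  ordinals need attention. Let $S={\to^{\le\alpha}}$. By Lemmas~\ref{lem:M} and~\ref{lem:Mdrift}, we
  may apply Lemma~\ref{lem:limit} with $R=M$.

  We aim for a partial development $t^\circ$ that keeps loops intact. It is defined corecursively. If
  $t=L\theta$ is a loop, put $t^\circ=L\theta'$, where $z\theta'=(z\theta)^\circ$ for registers
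  $z\in V$ and $x\theta'=(x\theta)^\bullet$ for drifting $x\in V$. For all other terms use the clauses
  for $t^\bullet$, with $\circ$ in place of $\bullet$. Let $Y$ consist of $\dev$ and all pairs
  $(t,t^\circ)$. Then $Y\cup\ctx{Y}$ is a post-fixed point of the map defining $\dev$. So
  $t\dev t^\circ$, and hence $t^\circ\dev t^\bullet$. It remains to show that
  \[
    S'=\{\,(s^\bullet,t^\circ)\mid s\rel{S}t\,\}
  \]
  is contained in $\wred$. By Lemma~\ref{lem:gamma}(i) and Proposition~\ref{prop:sound}, it suffices
  to prove $S'\subseteq{\wred}\comp\ctx{S'}\comp{\limse}$. Let $s\rel{S}t$.

  If $t$ is not a redex, Lemma~\ref{lem:limit}(i) gives $s\rel{M}v\rel{\down{S}}t$. The term $v$ is not
  a redex either, so $s^\bullet\wred v^\bullet\rel{\down{S'}}t^\circ$.

  If $t=\ell\tau$ is a redex but not a loop, apply Lemma~\ref{lem:limit}(i) at each function position
  of $\ell$. This gives $s\rel{M}\ell\sigma$ with $\sigma\rel{S}\tau$. So
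  $s^\bullet\wred r\sigma^\bullet\rel{\ctx{S'}}r\tau^\circ=t^\circ$.

  If $t=L\theta$ is a loop, take $\sigma$ from Lemma~\ref{lem:limit}(iii). Obtain $\sigma'$ from
  $\sigma^\bullet$ by giving each register $z$ the value $(z\pi\theta)^\circ$. For drifting $x\in V$,
  the terms $x\kappa^n\sigma'=(x\kappa^n\sigma)^\bullet$ converge to $(x\theta)^\bullet$. By
  Lemma~\ref{lem:L}(ii),
  \[
    s^\bullet\wred(P\sigma)^\bullet=P\kappa\sigma^\bullet\rel{\ctx{S'}}P\kappa\sigma'
    \lims L\theta'=t^\circ\,.\qedhere
  \]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For finite orthogonal systems under weak convergence, we have shown that:
\begin{enumerate}[label=(\alph*)]
  \item confluence holds exactly for tame systems with at most one collapsing rule;
  \item in tame systems, reductions of every ordinal length are described by the fixed
    point~\eqref{eq:weak};
  \item without collapsing rules, complete developments can be pushed across arbitrary reductions.
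\end{enumerate}
Thus the coinductive method of~\cite{EHHPS15} is not confined to strong convergence.

Three questions are left open.
\begin{enumerate}
  \item Theorem~\ref{thm:pml} excludes collapsing rules, since $t^\bullet$ is undefined on infinite
    collapsing towers. Can a single step still be joined with every weakly convergent reduction when
    such rules are present?
  \item Under strong convergence, all orthogonal systems are confluent modulo identification of
    hypercollapsing terms~\cite{KKSV}. Example~\ref{ex:shift} refutes this for weak convergence, and
    Theorem~\ref{thm:main} decides the non-collapsing case. Which finite systems with collapsing rules
    have this weaker property?
  \item Our analysis of wild rules uses drift chains, and hence ordinals and limits. Is there a
    description of $\wred$ for wild systems that needs neither?
\end{enumerate}

\end{document}
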